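\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\ii}{\mathrm{i}}
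\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left[#1\right]_{\Omega}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Universal dynamics of one reversible reaction]{Chaos and universal dynamics for a single reversible reaction in a heterogeneous medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We investigate the reaction-diffusion system of one reversible mass action reaction, such as $\Sp_1+\Sp_2\leftrightarrows\Sp_3$, with no-flux boundary conditions, when the forward and backward rate coefficients are not proportional in space. If the diffusion coefficients take at most two values, every bounded solution converges to the unique positive steady state allowed by the conservation laws. With three values the dynamics is universal: in any smooth bounded domain, intervals included, every smooth flow on a closed manifold is realised, up to an arbitrarily small error and a fast rotation, on an attracting invariant manifold. In particular there can be chaos, or any finite number of stable periodic orbits. It suffices that one rate coefficient depends on the position. Alternatively, the two directions of the reaction can take place at a constant rate in two disjoint subsets of the domain.
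\end{abstract}

\maketitle

\noindent{\small\textbf{Classification AMS 2020:} 35K57, 35B40, 37L10, 37D45, 92E20.}

\tableofcontents

\section{Introduction and main results}

A chemical network with a detailed or complex balanced equilibrium dissipates an entropy, and diffusion does not spoil this, however different the diffusion coefficients are. This fact is behind a long series of theorems on convergence to equilibrium, see e.g. \cite{Gro83,DF06,GZ10,MHM15,DFT17,FT18}, and \cite{Fei19,Cra15,OAI26} for the well-mixed problem. Desvillettes and Phung \cite{DP22}, and then Desvillettes, Phung and Tang \cite{DPT24}, extended the theory to reactions which are confined to subsets of the domain. The general theorem of \cite{DPT24} rests on a structural hypothesis, called (B) there: all rate coefficients of a linkage class are constant multiples of one function. The hypothesis fails as soon as the forward and the backward step are promoted in different places, for instance by light or by enzymes located in different parts of a cell. As observed in \cite[Remark 1.2]{DPT24}, there may then be no positive homogeneous steady state. The natural question is whether solutions converge to a non-homogeneous steady state instead.

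In this paper we answer this question for a single reversible reaction. The answer depends on the number of distinct diffusion coefficients. With at most two, it is yes for all bounded solutions. With three, it is no in a very strong sense: already the binding reaction $\Sp_1+\Sp_2\leftrightarrows\Sp_3$ on an interval can imitate any finite dimensional dynamics. This happens although the steady state is unique, there is no autocatalysis, and the kinetics at each point is detailed balanced and globally stable.

Spatial organisation is known to affect larger networks. Ch\'avez and Kapral \cite{CK02} found numerically oscillations and chaos when the steps of an autocatalytic mechanism, itself chaotic, are put in different regions, and compartments can create multistationarity in signalling networks \cite{HFWS13}. Our proof belongs to the method of realisation of vector fields, introduced by Pol\'a\v{c}ik \cite{Pol91}, applied to nonlocal scalar equations by Fiedler and Pol\'a\v{c}ik \cite{FP90}, and developed for systems by Vakulenko \cite{Vak00,Vak18}. In those works the nonlinearities or the source terms are chosen to fit the target. Here the form of the nonlinearity is fixed, there are no sources, and we have one positive function at our disposal. To our knowledge, not even an unstable positive steady state was known for the system below.

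\subsection{A reversible reaction in a heterogeneous medium}
Let $\Omega\subset\R^n$, $n\ge1$, be a bounded domain with smooth boundary. Split $\{1,\dots,m\}$ into two non-empty sets $I,I'$ and consider
\begin{equation}\label{reaction}
\sum_{i\in I}y_i\Sp_i\ \underset{k_+(x)}{\overset{k_-(x)}{\leftrightarrows}}\ \sum_{i\in I'}y_i'\Sp_i ,
\end{equation}
with stoichiometric coefficients in $[1,\infty)$. Put $y_i=0$ for $i\in I'$, $y'_i=0$ for $i\in I$, and $\gamma=y'-y$. The concentrations solve
\begin{equation}\label{Sys}
\left\{\begin{aligned}
&\partial_tu_i-d_i\Delta u_i=\gamma_i\,r(x,u),\qquad r(x,u):=k_+(x)u^y-k_-(x)u^{y'},&&x\in\Omega,\\
&\partial_{\mathbf n}u_i=0,&&x\in\partial\Omega,
\end{aligned}\right.
\end{equation}
where $u^y=\prod_iu_i^{y_i}$ and the $d_i>0$ are \emph{constants}. We work with solutions which are continuous on $\overline\Omega$. Writing $\av{\cdot}$ for the spatial average, the conservation laws say that a solution stays in its \emph{class}
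\[
\mathcal C=\{u\in C(\overline\Omega)^m:\ \av u\in\bar u+\R\gamma\}.
\]
The class is \emph{positive} if one can take $\bar u\in(0,\infty)^m$. Hypothesis (B) asks that $k_\pm$ be constant multiples of one function which is bounded below on a suitable set. In that case all non-negative solutions in a positive class converge exponentially to a constant state \cite[Theorem 1.4]{DPT24}.

\subsection{At most two diffusion coefficients}
The first theorem shows what survives without (B).

\begin{theorem}\label{thm:two}
Let $k_+,k_-\in L^\infty(\Omega)$ be non-negative and not identically zero.
\begin{itemize}
\item[(i)] Each class contains at most one strictly positive steady state of \eqref{Sys}.
\item[(ii)] If $d_1,\dots,d_m$ take at most two values, in particular if $m=2$, then every bounded non-negative solution in a positive class converges uniformly to a strictly positive steady state.
\end{itemize}
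\end{theorem}

\subsection{Three diffusion coefficients}
We need the following standard notion.

\begin{definition}
Let $\Phi^t$ be a $C^1$ local semiflow, and let $\M$ be a compact $C^1$ submanifold without boundary which each $\Phi^t$ maps diffeomorphically onto itself. We call $\M$ \emph{normally attracting} if there are $C>0$ and $\alpha>2\beta\ge0$ such that, for $t\ge0$ and at all points of $\M$,
\begin{itemize}
\item the map induced by $D\Phi^t$ on the quotients by the tangent spaces of $\M$ has norm at most $Ce^{-\alpha t}$;
\item the inverse of the restriction of $D\Phi^t$ to the tangent space has norm at most $Ce^{\beta t}$.
\end{itemize}
\end{definition}

Such a manifold attracts a neighbourhood of itself exponentially fast. For \eqref{Sys} the phase space is a class $\mathcal C$ with the supremum norm. Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $\Omega$ and a reaction \eqref{reaction} with $m\ge3$, written so that $I$ has at least two elements. Let $F$ be a smooth vector field on a compact connected smooth manifold $M\subset\R^D$ without boundary, and let $\delta>0$. Then there are constants $d_i>0$ taking three values, and rate coefficients of either of the following two types,
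\begin{itemize}
\item[(a)] $k_+$ is a positive constant and $k_-\in C^\infty(\overline\Omega)$ is strictly positive,
\item[(b)] $k_\pm=k\one_{\omega_\pm}$, with a constant $k>0$ and disjoint open sets $\omega_+,\omega_-\subset\Omega$,
\end{itemize}
such that \eqref{Sys} has, in some positive class, a normally attracting manifold $\M$ of strictly positive functions with the following property. For some $N$ there is a $C^1$ diffeomorphism $(\xi,\varphi):\M\to M\times\TT^N$ in which the dynamics on $\M$ satisfies
\begin{equation}\label{reduced}
\dot\xi=F(\xi)+E(\xi,\varphi),\qquad \|E\|_{C^1(M\times\TT^N;\R^D)}<\delta,\qquad \dot\varphi_j>1/\delta\quad(j=1,\dots,N).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
For any $\Omega$, any reaction as in Theorem \ref{thm:main}, and rates of either type {\normalfont(a)} or {\normalfont(b)}, the coefficients can be chosen so that a positive class contains
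\begin{itemize}
\item[(i)] any prescribed finite number of exponentially orbitally stable periodic orbits; or
\item[(ii)] a normally attracting manifold on which the flow has positive topological entropy.
\end{itemize}
\end{corollary}

\begin{remark}\hfill
\begin{itemize}
\item By Theorem \ref{thm:two}(ii), three species and three values of $d_i$ are necessary. By Theorem \ref{thm:two}(i), the fast rotation cannot be omitted: otherwise a field $F$ with two non-degenerate zeros would give two positive steady states in one class.
\item A non-constant ratio $k_+/k_-$ describes a medium which is driven from outside, so there is no conflict with the second law of thermodynamics.
\item The $d_i$ depend on $F$ and $\delta$, and their three values are far apart. We do not estimate the ratios, and we say nothing about solutions far from $\M$.
\end{itemize}
\end{remark}

The mechanism is a delayed feedback. If two reactants diffuse much faster than the product, a weighted difference of their concentrations is almost uniform in space. This scalar signal shifts the local chemical equilibrium with a sensitivity $\theta(x)$ determined by $k_-$. The product released in this way acts back on the signal after a diffusive delay. In a suitable limit the eigenvalues are the zeros of a Fourier--Laplace transform of $\theta$. Although $\theta$ has to be positive, we can place any number of these zeros on the imaginary axis while the rest of the spectrum stays stable. Auxiliary stable zeros then allow us to tune the quadratic interactions of the critical modes, and these interactions suffice to generate arbitrary dynamics.

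\medskip
\textbf{Notation.}
\begin{itemize}
\item $\tau_i=1/d_i$, $\HH=\{\lambda\in\CC:\Re\lambda\ge0\}$, $B$ is the unit ball of $\R^n$, and $\TT=\R/2\pi\mathbb Z$.
\item On $\Omega$, the operator $\Delta$ carries the Neumann condition. We write $\G$ for the operator which inverts $-\Delta$ on functions of average zero and vanishes on constants. It is compact on $L^p(\Omega)$.
\item $\|\cdot\|$ is the norm of $L^2(\Omega)$.
\end{itemize}

\medskip
\textbf{Organization of the paper.} Theorem \ref{thm:two} is proved in Section \ref{sec:two}. Section \ref{sec:wave} shows that a family of quadratic ordinary differential equations is universal. Section \ref{sec:pde}, the core of the paper, embeds this family into \eqref{Sys}. Theorem \ref{thm:main} and Corollary \ref{cor} are deduced in Section \ref{sec:proof}.

\section{Two diffusion coefficients - Proof of Theorem \ref{thm:two}}\label{sec:two}

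We use the classical contraction property of cooperative systems with a first integral, cf. \cite{Mie87}. It will be needed again in Section \ref{sec:pde}.

\begin{lemma}\label{lem:contraction}
Let $\sigma_1,\sigma_2>0$, and let $c_1,c_2\ge0$ be bounded, with $c_i(\cdot,t)\not\equiv0$ for all $t$. Let $(W_1,W_2)$ be a real solution of
\[
\sigma_1\partial_tW_1-\Delta W_1=-c_1W_1+c_2W_2,\qquad \sigma_2\partial_tW_2-\Delta W_2=c_1W_1-c_2W_2
\]
with $\av{\sigma_1W_1+\sigma_2W_2}=0$. Then $\sigma_1\|W_1\|_{L^1}+\sigma_2\|W_2\|_{L^1}$ decreases strictly as long as it is not zero.
\end{lemma}
\begin{proof}
Split the data at a time $t_0$ into their positive and negative parts. Both are non-zero, since the weighted mass vanishes. The solutions $W^\pm$ starting from them are non-negative and conserve their weighted masses. By the strong maximum principle and $c_i\not\equiv0$, all their components are strictly positive for $t>t_0$. Hence $|W_i|=|W_i^+-W_i^-|<W_i^++W_i^-$, and we integrate.
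\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $u,\tilde u$ be strictly positive solutions in the same class. Then $v_i=d_i(u_i-\tilde u_i)/\gamma_i$ satisfies
\begin{equation}\label{difference}
\tau_i\partial_tv_i-\Delta v_i=-\sum_jc_jv_j,\qquad \av{v_i}=d_i\,b,
\end{equation}
with $b=b(t)$ independent of $i$ and $c_j=-\tau_j\gamma_j\int_0^1\partial_{u_j}r(x,\tilde u+s(u-\tilde u))\,ds$. Since $I$ and $I'$ are disjoint, $c_j\ge0$ and $c_j(\cdot,t)\not\equiv0$.

(i) For steady states the $v_i$ differ from each other by constants. We may assume $b\ge0$. The smallest of them, $v_{i_0}$, satisfies $-\Delta v_{i_0}+(\sum_jc_j)v_{i_0}\le0$, so $v_{i_0}\le0$. Hence $b=0$. Then all $v_i$ have average zero, so they coincide with $v_{i_0}$ and vanish.

(ii) By parabolic regularity, the $\omega$-limit set $\mathcal W$ of the solution is a non-empty compact subset of $C(\overline\Omega)^m$. Through each of its points passes a solution defined for all $t\in\R$ and staying in $\mathcal W$.

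These solutions are strictly positive. Indeed, $\partial_tu_i-d_i\Delta u_i\ge-Cu_i$, so a component which vanishes at one point vanishes identically at all earlier times. If this happens for some $i\in I$, then $k_-u^{y'}\equiv0$ at those times, and so it also happens for some $j\in I'$. This is impossible, because $\av{u_i}/y_i+\av{u_j}/y_j'$ is a positive constant on the class. The case $i\in I'$ is symmetric.

Divide the species into two non-empty groups, with $d_i$ constant on each group. Within a group, $u_i/\gamma_i-u_j/\gamma_j$ solves the heat equation, so on $\mathcal W$ it equals a constant fixed by the class. For two solutions in $\mathcal W$, the functions $v_i$ in \eqref{difference} therefore take only two values, $W_1$ on the first group and $-W_2$ on the second, and Lemma \ref{lem:contraction} applies. Choose two points of $\mathcal W$ at maximal weighted $L^1$ distance. If they were distinct, their distance would be strictly larger at earlier times. Thus $\mathcal W$ is a single point.
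\end{proof}

\section{Universality of three-wave systems}\label{sec:wave}

We shall use two classical results on smooth finite dimensional flows.
\begin{itemize}
\item[(F1)] \cite{Fen71}, \cite[Theorem 4.1]{HPS77}. A normally attracting manifold is of class $C^2$. After a $C^1$-small perturbation of the vector field, or of the time-one map, there is a $C^1$-close normally attracting manifold, and it is the largest invariant set in a fixed neighbourhood.
\item[(F2)] \cite[Theorem 9.1]{Fen79}. Consider $\dot x=f(x,x')$, $\sigma\dot x'=g(x,x')$. Assume that, for $x$ near a compact set, $g(x,Y(x))=0$ and the eigenvalues of $\partial_{x'}g(x,Y(x))$ have negative real parts. Then for small $\sigma>0$ there is a locally invariant graph $x'=Y_\sigma(x)$ which attracts at a rate of order $1/\sigma$, and $Y_\sigma\to Y$ in $C^l$ for any given $l$.
\end{itemize}

Fix $M,F,\delta$ as in Theorem \ref{thm:main}. Let $\xi$ and $\varphi$ be smooth maps from an open subset of a Euclidean space to $M$ and to a torus, possibly of dimension zero. We say that a vector field $X$ \emph{carries $F$} in the coordinates $(\xi,\varphi)$ if it has a normally attracting manifold which $(\xi,\varphi)$ maps diffeomorphically onto the product of $M$ and the torus, and if $D\xi\,X-F\circ\xi$, seen as a function on this product, has $C^1$ norm less than $\delta$. By (F1) this property is stable under $C^1$-small perturbations. By (F1) and (F2) it passes from $\dot x=f(x,Y(x))$ to the system in (F2) for small $\sigma$.

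Let $\mathbf e_1,\dots,\mathbf e_N$ be the standard basis of $\mathbb Z^N$ and
\[
\N=\{\mathbf e_j\}_{j}\cup\{\mathbf e_j+\mathbf e_k\}_{j\le k}\cup\{3\mathbf e_j\}_{j}.
\]
For $z\in\CC^\N$ put $z_{-\nu}=\overline{z_\nu}$, and abbreviate the coordinates as $z_j$, $z_{jk}$, $z_{jjj}$. A \emph{three-wave field} is a vector field on $\CC^\N$ of the form
\begin{equation}\label{wave}
X_\nu(z)=\mu_\nu z_\nu+\kappa_\nu S_\nu(z),\qquad S_\nu(z)=\sum_{\substack{\nu',\nu''\in\pm\N\\ \nu'+\nu''=\nu}}z_{\nu'}z_{\nu''},\qquad \mu_\nu,\kappa_\nu\in\CC.
\end{equation}

\begin{proposition}\label{pro:wave}
{\normalfont(i)} Some three-wave field carries $F$, in coordinates $\xi=\xi(|z_1|^2,\dots,|z_N|^2)$ and $\varphi_j=\arg z_j$, $j=1,\dots,N$.

{\normalfont(ii)} For every $N$, some three-wave field has $N$ disjoint normally attracting circles, and $\arg z_j$ is a coordinate on the $j$-th one.
\end{proposition}

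We first treat the amplitudes. The idea of the next lemma, approximating a field by a neural network whose hidden units are fast variables, is taken from \cite{Vak00,VR11}; the density argument is standard \cite{Pin99}.

\begin{lemma}\label{lem:amplitude}
For some $N$ and some real coefficients, the system
\begin{equation}\label{amplitude}
\dot\rho_j=\rho_j\Big(\alpha_{j0}+\sum_{k=1}^N\alpha_{jk}\rho_k+\beta_j\rho_j^2\Big),\qquad \rho\in(0,\infty)^N,
\end{equation}
carries $F$, with a torus of dimension zero.
\end{lemma}
\begin{proof}
Let $\pi$ be the nearest point projection onto $M$. The field $F(\pi x)-\Gamma(x-\pi x)$ equals $F$ on $M$, and the term with $\Gamma$ adds $\Gamma$ to the rate of normal contraction. So for large $\Gamma$ it carries $F$, with $\xi=\pi$.

The function $\psi(t)=(1-\sqrt{1-4t})/2$ solves $\psi-\psi^2=t$, and its Taylor coefficients of positive order are all non-zero. On a large closed ball, consider the $C^1$-closure of the span of $1$ and of the functions $\psi(w\cdot x)$, with $w$ so small that $|w\cdot x|\le1/8$ on the ball. Differentiating $\psi(tw\cdot x)$ at $t=0$ shows that it contains all powers $(w\cdot x)^l$. Hence it contains all polynomials, and so all smooth functions. Therefore some field $v_0+\sum_kv_k\psi(w_k\cdot x)$ carries $F$. This is the reduced field of
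\[
\dot x=v_0+\sum_kv_kx'_k,\qquad \sigma\dot x_k'=-x_k'+(x_k')^2+w_k\cdot x,
\]
whose fast eigenvalues are $-\sqrt{1-4w_k\cdot x}<0$. After renaming the variables, we have a system $\dot x_j=A_j(x)+b_jx_j^2$, with affine $A_j$, which carries $F$. For small $t>0$ so does $\dot x_j=(1+tx_j)(A_j(x)+b_jx_j^2)$. In the variables $\rho_j=1+tx_j$ this is of the form \eqref{amplitude}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:wave}]
Listing the decompositions $\nu=\nu'+\nu''$ gives
\[
S_j=2\sum_kz_{jk}\bar z_k+2z_{jjj}\bar z_{jj},\quad S_{jk}=2z_jz_k\ \ (j\ne k),\quad S_{jj}=z_j^2+2z_{jjj}\bar z_j,\quad S_{jjj}=2z_jz_{jj}.
\]
We make all variables other than $z_1,\dots,z_N$ fast, by taking $\mu_\nu=-1/\sigma$ and $\kappa_\nu=c_\nu/\sigma$ for them. With $\rho_j=|z_j|^2$, their equilibrium is
\[
z_{jk}=2c_{jk}z_jz_k\ \ (j\neq k),\qquad z_{jj}=Y_jz_j^2,\qquad z_{jjj}=2c_{jjj}Y_jz_j^3,\qquad Y_j=\frac{c_{jj}}{1-4c_{jj}c_{jjj}\rho_j}.
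\]
The fast eigenvalues are $-1$ and $-1\pm(4c_{jj}c_{jjj}\rho_j)^{1/2}$, with their conjugates. The reduced system is
\begin{equation}\label{slow}
\dot z_j=z_j\mathcal K_j(\rho),\qquad \mathcal K_j=\mu_j+\kappa_j\Big(4\sum_{k\ne j}c_{jk}\rho_k+2Y_j\rho_j+4c_{jjj}|Y_j|^2\rho_j^2\Big).
\end{equation}

Given a system \eqref{amplitude}, take $\mu_j=\alpha_{j0}/2$ and $\kappa_j=e^{\ii\pi j/N}$. For $j\ne k$ the numbers $\kappa_j,\kappa_k$ are linearly independent over $\R$, so we can choose $c_{jk}=c_{kj}$ with $8\Re(\kappa_jc_{jk})=\alpha_{jk}$ and $8\Re(\kappa_kc_{jk})=\alpha_{kj}$. For small $t>0$ put
\[
c_{jj}=\bar\kappa_j\Big(\frac{\alpha_{jj}}4+\frac{\ii}{t}\Big),\qquad c_{jjj}=t^2c_j,\qquad c_j=\frac{\beta_j}{8(\kappa_j-2\bar\kappa_j)}.
\]
On bounded sets of $\rho$ the fast eigenvalues are then $-1+O(\sqrt t)$. Moreover $Y_j=c_{jj}-4\bar\kappa_j^2c_j\rho_j+O(t)$ and $c_{jjj}|Y_j|^2=c_j+O(t)$, in $C^1$. Hence
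\[
2\Re\mathcal K_j=\alpha_{j0}+\sum_k\alpha_{jk}\rho_k+8\Re\big((\kappa_j-2\bar\kappa_j)c_j\big)\rho_j^2+O(t),
\]
and the equation $\dot\rho_j=2\rho_j\Re\mathcal K_j$ tends to \eqref{amplitude} in $C^1$ on bounded sets.

(i) Take \eqref{amplitude} from Lemma \ref{lem:amplitude} and fix $t$ small, so that the equation for $\rho$ carries $F$ on a manifold $\M_1$. The phases obey $\dot\varphi_j=\operatorname{Im}\mathcal K_j(\rho)$ and do not act on $\rho$. Adding them leaves the normal contraction unchanged, and multiplies the bound for the inverse tangent map by at most a linear function of time. So $\M_1\times\TT^N$ is normally attracting for \eqref{slow}, and \eqref{slow} carries $F$. We conclude by taking $\sigma$ small.

(ii) Take $\dot\rho_j=\rho_j(1-\rho_j-2\sum_{k\ne j}\rho_k)$. Here $c_{jjj}=0$ and there is no error term. The circles $\{|z_j|=1,\ z_k=0\text{ for }k\ne j\}$ are normally attracting for \eqref{slow}, and they persist for small $\sigma$.
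\end{proof}

\section{Three-wave systems inside the reaction-diffusion system}\label{sec:pde}

Throughout this section $m\ge3$, and the species are labelled so that $1,2\in I$ and $3\in I'$. The aim is the following result.

\begin{proposition}\label{pro:embed}
Let $X$ be a three-wave field with a normally attracting manifold $\M_0$, not necessarily connected, and let $\eta>0$. There is $\varpi\in(0,\infty)^N$ such that the following holds for a sequence $\eps\to0$. There exist
\begin{itemize}
\item a system \eqref{Sys} of type {\normalfont(a)} with three values of $d_i$,
\item a normally attracting $C^2$ manifold $\M$ of strictly positive functions in a positive class,
\item a map $z$ from the class to $\CC^\N$, polynomial in finitely many $L^2$-continuous linear functionals,
\end{itemize}
such that $z$ embeds $\M$ as a manifold $\eta$-close to $\M_0$ in $C^1$, and on $\M$
\begin{equation}\label{embedded}
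\dot z_\nu=\ii(\nu\cdot\varpi)z_\nu+\eps X^\eps_\nu(z),\qquad \|X^\eps-X\|_{C^1}<\eta\ \text{ on a fixed neighbourhood of }\M_0.
\end{equation}
\end{proposition}

Translating and dilating $\Omega$ only multiplies all $d_i$ by a common factor. We may therefore assume that $\overline B\subset\Omega$ and that $|\Omega|$ is as large as we wish.

\subsection{Prescribing a steady state}
Let $\phi\in C^\infty(\overline\Omega)$ be constant near $\partial\Omega$, and let $\ell_i$ be constants such that the functions
\[
a_i=\ell_i+\phi\quad(i\in I),\qquad a_i=\ell_i-\phi\quad(i\in I')
\]
are strictly positive. For $K$ so large that $f_->0$, set
\begin{equation}\label{rates}
u_i^*=|\gamma_i|\tau_ia_i,\qquad f_+=K\prod_{i\in I}a_i^{y_i},\qquad f_-=f_+-\Delta\phi,\qquad k_+=\frac{f_+}{(u^*)^y},\qquad k_-=\frac{f_-}{(u^*)^{y'}}.
\end{equation}
These rates are of type (a). Since $r(x,u^*)=\Delta\phi$, the function $u^*$ is a steady state. Writing $u_i=u_i^*+\gamma_i\tau_iv_i$, we obtain
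\begin{equation}\label{veq}
\begin{aligned}
\tau_i\partial_tv_i-\Delta v_i&=f_+\Big(\prod_{j\in I}(1-v_j/a_j)^{y_j}-1\Big)-f_-\Big(\prod_{j\in I'}(1+v_j/a_j)^{y'_j}-1\Big)\\
&=-\Lambda\,p\cdot v+\Lambda\,\sq(v,v)+O(|v|^3).
\end{aligned}
\end{equation}
Here $\Lambda p_j=f_+y_j/a_j$ for $j\in I$ and $\Lambda p_j=f_-y_j'/a_j$ for $j\in I'$, the function $\Lambda(x)$ is fixed by $\sum_jp_j=1$, and $\sq$ is a symmetric bilinear form depending on $x$. The class of $u^*$ becomes the space
\[
\mathcal X=\{v\in C(\overline\Omega)^m:\ \tau_i\av{v_i}\text{ is independent of }i\}.
\]
We denote by $\mathcal L$ the linear part of \eqref{veq} on $\mathcal X$, that is $(\mathcal Lv)_i=d_i(\Delta v_i-\Lambda p\cdot v)$. It is sectorial with compact resolvent.

Put $\Sigma=\sum_j|\gamma_j|/a_j$. As $K\to\infty$, the function $\Lambda/K$ converges in $C^1$ to a positive function, and uniformly on $\overline\Omega$
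\begin{equation}\label{fastlimit}
p_j\to\frac{|\gamma_j|}{a_j\Sigma},\qquad \sq(v,v)\to\frac1\Sigma\Big\{\prod_{j\in I}(1-v_j/a_j)^{y_j}-\prod_{j\in I'}(1+v_j/a_j)^{y'_j}\Big\}_2,
\end{equation}
where $\{\cdot\}_2$ denotes the quadratic Taylor term. Finally, we choose the diffusion coefficients as
\[
\tau_1=\tau,\qquad \tau_2=h'\tau,\quad h'=\frac{h}{1+h},\qquad \tau_i=1\quad(i\ge3),
\]
with small parameters $h,\tau>0$.

\subsection{Reduction to a scalar equation}
Set $\sm=p_1+p_2$, $\sg=p_2$ and $J=(\Lambda-\Delta)^{-1}\Lambda$. Given $\lambda,s\in\CC$ and a function $\se$, consider the following system for $(v_1,w,\tilde w)$:
\begin{equation}\label{R}
\left\{\begin{aligned}
&v_1+J\big((1-\sm)w+\sg(s+\tilde w)+\tau\lambda v_1/\Lambda-\se\big)=0,\\
&w-\av w+(\lambda\G+\av{\cdot})(w+v_1-\tau v_1)=0,\\
&\tilde w+\tau\lambda\G\big(h'(v_1+s+\tilde w)-v_1\big)=0.
\end{aligned}\right.
\end{equation}
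We call $\lambda$ \emph{regular} if the linear operator acting on the unknowns is invertible on $L^2(\Omega)^3$ and on $L^4(\Omega)^3$. For regular $\lambda$ we define a number $\chi(\lambda)$ and a linear functional $\T(\lambda)$ by
\[
hs-\av{v_1}=\chi(\lambda)s-\T(\lambda)\se .
\]
For the solution with $s=1$ and $\se=0$ we put $V(\lambda)=(v_1,\,v_1+1+\tilde w,\,v_1+w,\dots,v_1+w)$, and we set
\[
\Xi(\lambda,\lambda',\lambda'')=\T(\lambda)\,\sq\big(V(\lambda'),V(\lambda'')\big).
\]
All these objects are holomorphic on the open set of regular points, and they respect complex conjugation.

\begin{lemma}\label{lem:char}
A regular point $\lambda\notin(-\infty,0)$ is an eigenvalue of $\mathcal L$ if and only if $\chi(\lambda)=0$. A simple zero is an algebraically simple eigenvalue with eigenvector $V(\lambda)$, and its spectral projection maps $(d_i\Lambda\se)_i$ to $\chi'(\lambda)^{-1}(\T(\lambda)\se)V(\lambda)$.
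\end{lemma}
\begin{proof}
Consider $(\lambda-\mathcal L)v=(d_i\Lambda\se)_i$, that is $\tau_i\lambda v_i-\Delta v_i+\Lambda p\cdot v=\Lambda\se$ with $v\in\mathcal X$. For $i\ge4$ the function $v_i-v_3$ has average zero and is annihilated by $\lambda-\Delta$, so it vanishes. Put $w=v_3-v_1$ and $v_2-v_1=s+\tilde w$ with $\av{\tilde w}=0$. Then $p\cdot v=v_1+(1-\sm)w+\sg(s+\tilde w)$, and the equation for $v_1$ is the first line of \eqref{R}. The difference of the equations for $v_3$ and $v_1$, together with $\av{v_3}=\tau\av{v_1}$, is the second line. The difference of the equations for $v_2$ and $v_1$, together with $h'\av{v_2}=\av{v_1}$, is the third line together with $hs-\av{v_1}=0$. So the problem reduces to $\chi(\lambda)s=\T(\lambda)\se$.

A general right hand side only adds known terms, holomorphic in $\lambda$, to these equations. Near a regular point, the resolvent is therefore the sum of a holomorphic operator and of $\chi(\lambda)^{-1}V(\lambda)$ times a holomorphic functional. On $(d_i\Lambda\se)_i$ this functional equals $\T(\lambda)\se$. Taking residues proves the lemma.
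\end{proof}

The definitions of $\chi,\T,V,\Xi$ also make sense for $\tau=0$. In that case we allow $J$ to be the identity, $h\ge0$, and arbitrary bounded measurable $\sm,\sg,\sq$ with $0\le\sg\le\sm\le1$. We call any such set of data a \emph{model}. For $\tau=0$ we have $\tilde w=0$ and $v_1=-J((1-\sm)w+\sg s-\se)$. Put
\[
\mathcal B=1-J(1-\sm),\qquad \mathcal A(\lambda)=1-\av{\cdot}+(\lambda\G+\av{\cdot})\mathcal B.
\]
Then $\lambda$ is regular exactly when $\mathcal A(\lambda)$, a compact perturbation of the identity, is injective. Moreover
\begin{equation}\label{tauzero}
\chi(\lambda)=h+\T(\lambda)\sg,\qquad \T(\lambda)\se=\av w,\quad\text{where}\quad \mathcal A(\lambda)w=(\lambda\G+\av\cdot)J\se .
\end{equation}
For $\lambda\ne0$ the last equation means $\lambda\mathcal Bw-\Delta w=\lambda J\se$. If $J=1$, then $\mathcal B$ is the multiplication by $\sm$.

\begin{lemma}\label{lem:approx}
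Consider a sequence of models with $\tau=0$ and with $\sm_k\to\sm\not\equiv0$ and $\sg_k\to\sg$ almost everywhere. Assume that either $J_k=1$, or $J_k=(\Lambda_k-\Delta)^{-1}\Lambda_k$ where $\Lambda_k/K_k$ converges in $C^1(\overline\Omega)$ to a positive function for some $K_k\to\infty$. Let $\T,V$ refer to the model given by $\sm,\sg$ and $J=1$.
\begin{itemize}
\item[(i)] Every $\lambda\notin(-\infty,0)$ is regular for the limit model. If $\lambda_k\to\lambda\notin(-\infty,0)$, then $\lambda_k$ is regular for large $k$, $V_k(\lambda_k)\to V(\lambda)$ in $L^4$, and $\T_k(\lambda_k)\se_k\to\T(\lambda)\se$ whenever $\se_k\to\se$ in $L^2$.
\item[(ii)] Assume $\sm_k\ge m_0>0$. If $\lambda_k\in\HH$ and $|\lambda_k|\to\infty$, then $\lambda_k$ is regular for large $k$ and $\T_k(\lambda_k)\sg_k\to\av{\sg/\sm}$.
\end{itemize}
\end{lemma}
\begin{proof}
In the second case $J_k$ is a contraction on $L^\infty$ and is symmetric with respect to $\Lambda_k\,dx$. So it is a contraction on each $L^p(\Lambda_k\,dx)$. For smooth $\psi$ satisfying the Neumann condition, $J_k\psi-\psi=J_k(\Delta\psi/\Lambda_k)\to0$. Hence $J_k$ and its adjoint $\Lambda_kJ_k\Lambda_k^{-1}$ tend strongly to the identity on $L^p$, $1<p<\infty$. In both cases it follows that $\mathcal B_k^*\to\sm$ strongly.

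(i) Let $\mathcal A(\lambda)w=0$. Then $\lambda\int\sm|w|^2+\int|\nabla w|^2=0$ and $\av{\sm w}=0$. For $\lambda\notin(-\infty,0)$ this forces $w$ to be constant, and then zero. Since $\G$ and $\av\cdot$ are compact and $\mathcal B_k^*\to\sm$ strongly, $\mathcal A_k(\lambda_k)\to\mathcal A(\lambda)$ in operator norm on $L^2$ and on $L^4$. The assertions follow.

(ii) Let $(\cdot,\cdot)_k$ be the scalar product with the weight $\rho_k=\Lambda_k/K_k$, or $\rho_k=1$ if $J_k=1$. We have $|(\mathcal B_kw,w)_k-(w,w)_k|\le(1-m_0)(w,w)_k$. So $(\mathcal B_kw,w)_k$ has modulus at least $m_0(w,w)_k$, and argument at most $\arcsin(1-m_0)<\pi/2$ in absolute value. Consequently, for $\lambda\in\HH$, the argument of $\lambda(\mathcal B_kw,w)_k$ stays away from $\pm\pi$. Testing $\lambda\mathcal B_kw-\Delta w=\lambda J_k\se$ with $\rho_k\bar w$ therefore gives
\[
|\lambda|\|w\|^2+\|\nabla w\|^2\le C|\lambda|\|\se\|\|w\|+C\|w\|\|\nabla w\|.
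\]
For large $|\lambda|$ we get $\|w\|\le C\|\se\|$, and in particular regularity. Now take $\se=\sg_k$ and $\lambda=\lambda_k$, divide the equation by $\lambda_k$, and test with smooth functions satisfying the Neumann condition. Every weak limit $w$ of the solutions satisfies $\sm w=\sg$, which proves (ii).
\end{proof}

\subsection{Placing the zeros}
Let $Z_\lambda(x)$ be the spherical mean of $e^{\sqrt\lambda\,x_1}$. This is the radial solution of $\Delta Z=\lambda Z$ with $Z(0)=1$, and it is entire in $\lambda$. For radial $\se$ on $B$ put
\[
\widehat\se(\lambda)=\int_B\se\,Z_\lambda\,dx .
\]
For an integer $l\ge0$, the transform of $(1-|x|^2)^l$ is a positive multiple of $\lambda^{-\alpha/2}I_\alpha(\sqrt\lambda)$, where $\alpha=l+n/2$ and $I_\alpha$ is the modified Bessel function. Hence
\begin{equation}\label{bessel}
\text{it has no zeros outside $(-\infty,0)$, and is asymptotic to $c_l\lambda^{-\alpha/2-1/4}e^{\sqrt\lambda}$ in $\HH$, with $c_l>0$.}
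\end{equation}
The case $l=0$ covers $\widehat1$. Define
\begin{equation}\label{qdef}
\theta_0=\frac{y_2}{y_1+y_2},\qquad q(\theta)=-\frac{y_1+y_2}{2y_1}\,\theta(1-\theta)\Big(1-\frac\theta{\theta_0}\Big).
\end{equation}
Note that $q''>0$ on $(0,\theta_0/3)$.

\begin{lemma}\label{lem:design}
Let $(\kappa_\nu)\in\CC^\N$ and $\eta>0$. There are a vector $\varpi\in(0,\infty)^N$ with rationally independent entries, numbers $c,\varrho>0$, and radial functions $\theta=\theta_\zeta\in C^\infty(\overline B)$ with $0<\theta<\theta_0$, depending smoothly on a parameter
\[
\zeta\in\mathcal Z=\{\zeta\in\CC^\N:\ |\zeta_\nu-\ii\,\nu\cdot\varpi|\le\varrho\ \text{ for all }\nu\},
\]
with the following properties. Let $D_\nu$, $\nu\in\pm\N$, be the open disc of radius $2\varrho$ around $\ii\,\nu\cdot\varpi$, let $\UU=\HH\cup\bigcup_\nu\overline{D_\nu}$, and set $\chi_*=\widehat\theta/\widehat1$ and $\Xi_*=\widehat{q(\theta)}/\widehat1$.
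\begin{itemize}
\item[(i)] The closed discs are disjoint and do not meet $\R$. The zeros of $\chi_*$ in $\UU$ are the points $\zeta_\nu,\overline{\zeta_\nu}$, and they are simple. As $|\lambda|\to\infty$ in $\HH$, $\chi_*$ tends to a positive constant, uniformly in $\zeta$.
\item[(ii)] $|c\,\Xi_*(\lambda)/\chi_*'(\lambda)-\kappa_\nu|<\eta$ for all $\nu\in\N$, $\lambda\in\overline{D_\nu}$ and $\zeta\in\mathcal Z$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\varpi_\nu=\nu\cdot\varpi$ and $L=|\N|$. For rationally independent $\varpi_j$ the numbers $\varpi_\nu$ are distinct. Put
\[
P_0(\lambda)=\prod_{\nu\in\N}\Big(1+\frac{\lambda^2}{\varpi_\nu^2}\Big)^3,\qquad G_0=(1-|x|^2)^{12L}.
\]
For $1\le l\le6L$, the function $\Delta^lG_0$ equals $(1-|x|^2)^{12L-2l}$ times a function which is positive near $\partial B$. The coefficients of $P_0-1$ are non-negative, the leading one is positive, and they all tend to zero when $\varpi$ is multiplied by a large factor. Thus $P_0(\Delta)G_0>0$ in a neighbourhood of $\partial B$ which does not depend on $\varpi$, and on the rest of $B$ the term $G_0$ dominates when $\varpi$ is large. We fix $\varpi$ so that $P_0(\Delta)G_0>0$ on $\overline B$. We then fix $t_1>0$ so that $t_1P_0(\Delta)G_0<\theta_0/3$.

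Next let $\psi\not\equiv0$ be smooth, radial, and supported in a ball of radius less than $1/2$ around the origin on which $\Re Z_{\ii\varpi_\nu}>0$ for all $\nu$. Set $G=t_1G_0+t\psi$. The number $\int_Bq(P_0(\Delta)G)Z_{\ii\varpi_\nu}$ is a polynomial in $t$, and its coefficient of $t^2$ is
\[
\frac12\int_Bq''\big(t_1P_0(\Delta)G_0\big)\,\big(P_0(\Delta)\psi\big)^2Z_{\ii\varpi_\nu}\,dx .
\]
This has positive real part, since $P_0(\Delta)\psi\not\equiv0$. Also $|\widehat\psi(\lambda)|\le Ce^{\Re\sqrt\lambda/2}$, so by \eqref{bessel} the quotient $\widehat\psi/\widehat{G_0}$ is bounded on $\HH$ and tends to zero at infinity. Hence we can fix a small $t$ such that, with $\theta^0=P_0(\Delta)G$,
\[
0<\theta^0<\theta_0,\qquad \widehat G\ne0\ \text{ on }\HH,\qquad \widehat{q(\theta^0)}(\ii\varpi_\nu)\ne0\ \text{ for all }\nu.
\]

We now split the triple roots of $P_0$. Given $b_\nu\in\CC$ with $\Re b_\nu>0$ and a small $\sigma>0$, let $P_\zeta$ be the real polynomial with the same degree and leading coefficient as $P_0$ which has simple roots at $\zeta_\nu$, double roots at $\ii\varpi_\nu-\sigma b_\nu$, and the conjugate roots. Put $\theta_\zeta=P_\zeta(\Delta)G$. For small $\sigma$ and $\varrho$ we have $0<\theta_\zeta<\theta_0$ on $\overline B$. All derivatives of $G$ of order less than $12L=2\deg P_\zeta$ vanish on $\partial B$. Integration by parts therefore gives
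\[
\chi_*(\lambda)=P_\zeta(\lambda)\,\widehat G(\lambda)/\widehat1(\lambda).
\]
By \eqref{bessel}, $\widehat G/\widehat1$ is asymptotic to a positive multiple of $\lambda^{-6L}$. This proves (i), provided that $\varrho$ is small enough, depending on $\sigma$ and the $b_\nu$.

At the centre of $\mathcal Z$ we have $P_\zeta'(\ii\varpi_\nu)=\sigma^2b_\nu^2\,(P_0'''(\ii\varpi_\nu)/6+o(1))$ as $\sigma\to0$. Therefore
\[
\sigma^2\,\frac{\Xi_*(\ii\varpi_\nu)}{\chi_*'(\ii\varpi_\nu)}\ \longrightarrow\ \frac{6\,\widehat{q(\theta^0)}(\ii\varpi_\nu)}{P_0'''(\ii\varpi_\nu)\,\widehat G(\ii\varpi_\nu)}\cdot\frac1{b_\nu^2}.
\]
The first factor is not zero, and the numbers $b^{-2}$ with $\Re b>0$ are dense in $\CC$. We choose the $b_\nu$ so that the limits are within $\eta/2$ of $\kappa_\nu$. Then we choose $\sigma$ small, put $c=\sigma^2$, and finally choose $\varrho$ small. This gives (ii).
\end{proof}

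\subsection{From the ideal medium to the true system}
We keep the objects of Lemma \ref{lem:design}.

\begin{lemma}\label{lem:true}
There is a family of systems \eqref{veq}, depending smoothly on $\zeta\in\mathcal Z$ and with $\tau_i$ independent of $\zeta$, such that the spectrum of $\mathcal L$ in $\UU$ consists of algebraically simple eigenvalues $\lambda_\nu\in D_\nu$, $\nu\in\pm\N$. They are regular points and simple zeros of $\chi$, and
\begin{equation}\label{good}
|\lambda_\nu-\zeta_\nu|<\frac\varrho2,\qquad \Big|c\,\frac{\Xi(\lambda_\nu,\lambda_{\nu'},\lambda_{\nu''})}{\chi'(\lambda_\nu)}-\kappa_\nu\Big|<\eta\qquad(\nu\in\N,\ \ \nu',\nu''\in\pm\N).
\end{equation}
\end{lemma}
\begin{proof}
Call a family of models indexed by $\mathcal Z$ \emph{good} if every point of $\UU$ is regular, if $\chi$ has one simple zero $\lambda_\nu$ in each $D_\nu$ and no other zero in $\UU$, and if \eqref{good} holds. Suppose that a good family is approximated by a sequence of families. By Hurwitz's theorem and the compactness of $\mathcal Z$, these are eventually good, provided that the following two conditions hold along every convergent sequence of parameters $\zeta$:
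\begin{itemize}
\item[(A1)] on each bounded subset of $\UU$ all points are eventually regular, and $\chi$ and $\Xi$ converge uniformly;
\item[(A2)] if $\lambda_k\in\HH$ and $|\lambda_k|\to\infty$, then $\lambda_k$ is eventually regular and not a zero of $\chi$.
\end{itemize}
We fix five parameters one after the other. In Steps 1--4 we have $\tau=0$, and in Steps 1--3 we have $J=1$.

\medskip
\emph{Step 1: the size of $\Omega$.} On $\overline B$ define
\[
\phi_\theta=\frac{y_1\theta}{y_2(1-\theta/\theta_0)}>0,\qquad \Sigma_\theta=\frac{y_1}{\phi_\theta}+\frac{y_2}{\phi_\theta+1}.
\]
Then $y_1/(\phi_\theta\Sigma_\theta)=1-\theta$ and $y_2/((\phi_\theta+1)\Sigma_\theta)=\theta$. The first model is $h=0$, $\sm=\one_B$, $\sg=\theta\one_B$ and
\begin{equation}\label{qideal}
\sq(v,v)=\frac{\one_B}{2\Sigma_\theta}\bigg(\Big(\frac{y_1v_1}{\phi_\theta}+\frac{y_2v_2}{\phi_\theta+1}\Big)^2-\frac{y_1v_1^2}{\phi_\theta^2}-\frac{y_2v_2^2}{(\phi_\theta+1)^2}\bigg).
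\end{equation}
All points of $\UU$ are regular by Lemma \ref{lem:approx}(i). On $B$, the first two components of $V(\lambda)$ are $-\theta$ and $1-\theta$, for every $\lambda$. The square in \eqref{qideal} vanishes on them. Using $1/(\phi_\theta+1)=(1-\theta/\theta_0)/(1-\theta)$, we find on $B$
\[
\sq(V(\lambda'),V(\lambda''))=-\frac12\Big(\frac{(1-\theta)\theta^2}{\phi_\theta}+\frac{\theta(1-\theta)^2}{\phi_\theta+1}\Big)=q(\theta).
\]

Let $\se$ be radial and supported in $\overline B$, and let $\lambda\in\UU\setminus\{0\}$. Let $w$ and $w^*$ solve $\lambda\one_Bw-\Delta w=\lambda\se$ and $\lambda\one_Bw^*-\Delta w^*=\lambda$. Green's formula gives $\int_\Omega w=\int_B\se w^*$. In $B$, the spherical mean of $w^*$ is of the form $1+CZ_\lambda$. Integrating the equation of $w^*$ gives $\int_Bw^*=|\Omega|$, which determines $C$. Thus
\[
\T(\lambda)\se=\frac1{|\Omega|}\int_B\se\,dx+\Big(1-\frac{|B|}{|\Omega|}\Big)\frac{\widehat\se(\lambda)}{\widehat1(\lambda)},
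\]
also for $\lambda=0$ by continuity. As $|\Omega|\to\infty$, we get $\chi\to\chi_*$ uniformly on $\UU$, and $\Xi(\lambda,\lambda',\lambda'')\to\Xi_*(\lambda)$ uniformly on bounded subsets. By Lemma \ref{lem:design}, the family is good for a large dilate of $\Omega$, which we now fix.

\medskip
\emph{Step 2: the parameter $h$.} Let $B^c=\Omega\setminus B$. For $0<h<1$ take
\[
\sm=\one_B+h\one_{B^c},\qquad \sg=\theta\one_B+h\theta_0\one_{B^c},
\]
and $\sq$ as in \eqref{qideal}. As $h\to0$, Lemma \ref{lem:approx}(i) gives (A1), and also regularity on $\HH$. For (A2), let $h\to0$ and $|\lambda|\to\infty$ in $\HH$. Let $\theta_\partial\in(0,\theta_0)$ be the value of $\theta$ on $\partial B$, and let $\tilde\theta$ be the extension of $\theta$ by this constant. Then
\[
\sg=\sm\tilde\theta+(\theta_0-\theta_\partial)\,h\one_{B^c}.
\]

For $\se=\sm\tilde\theta$, write the solution in \eqref{tauzero} as $\tilde\theta+w_1$. Testing with $\bar w_1$ gives
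\[
|\lambda|\int_\Omega\sm|w_1|^2+\|\nabla w_1\|^2\le\sqrt2\,\Big|\int_B\nabla\theta\cdot\nabla\bar w_1\Big|.
\]
So $\nabla w_1$ is bounded and $w_1\to0$ in $L^2(B)$. Hence $\nabla w_1\rightharpoonup0$ in $L^2(B)$, and the right hand side tends to zero. By Poincar\'e's inequality $w_1\to0$ in $L^2(\Omega)$.

For $\se=h\one_{B^c}$, call the solution $w_2$. Test with $\bar w_2$, divide by $\lambda$ and take real parts. This gives
\[
\int_\Omega\sm|w_2|^2\le h\Re\int_{B^c}w_2\le\Big(h|\Omega|\int_\Omega\sm|w_2|^2\Big)^{1/2}.
\]
Thus $\Re\int_{B^c}w_2\ge0$ and $\int_B|w_2|^2\le h|\Omega|\to0$.

Altogether $\liminf\Re\chi(\lambda)\ge\min\theta>0$, which is (A2). We fix $h$ so that the family is good.

\medskip
\emph{Step 3: the profile $\phi$.} Define $t_0\in(0,1)$ by
\[
\frac{(y_1+y_2)/t_0}{(y_1+y_2)/t_0+y_3'/(1-t_0)}=h.
\]
For large $\ell$ take $\ell_1=0$, $\ell_2=1$, $\ell_3=\ell$, and $\ell_i=\ell^2$ for $i\ge4$. Let
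\[
\phi=(1-\psi_\ell)\phi_\theta+\psi_\ell\,t_0\ell,
\]
where $\psi_\ell$ is smooth, $0\le\psi_\ell\le1$, $\psi_\ell=0$ for $|x|\le1-1/\ell$, and $\psi_\ell=1$ for $|x|\ge1-1/(2\ell)$. Then $\min\phi_\theta\le\phi\le t_0\ell$ and all $a_i$ are positive. Consider the model in which $p$ and $\sq$ are the limits in \eqref{fastlimit}.

As $\ell\to\infty$, the functions $\sm$ and $\sg$ converge pointwise to those of Step 2, by the choice of $\phi_\theta$ in $B$ and of $t_0$ in $B^c$. The coefficient of $v_iv_j$ in $\sq$ is bounded by $C/(\Sigma a_ia_j)\le C/\max(a_i,a_j)$. So these coefficients are uniformly bounded. They tend to zero on $B^c$, and also on $B$ if $i\ge3$ or $j\ge3$. Hence $\sq$ converges pointwise to \eqref{qideal}. Finally
\[
\frac{1-\sm}{\sm}=\frac{\sum_{i\ge3}|\gamma_i|/a_i}{y_1/a_1+y_2/a_2}\le\frac{C/\ell}{y_1/(t_0\ell)},
\]
so $\sm$ is bounded below independently of $\ell$.

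Lemma \ref{lem:approx}(i) now gives (A1), because the convergence of $V$ in $L^4$ implies that of $\sq(V,V)$ in $L^2$. Lemma \ref{lem:approx}(ii) gives (A2), because $h+\av{\sg/\sm}>0$. We fix $\ell$ so that the family is good.

\medskip
\emph{Step 4: the rate $K$.} Take the true $p,\sq,\Lambda$ of \eqref{veq} and $J=(\Lambda-\Delta)^{-1}\Lambda$, still with $\tau=0$. As $K\to\infty$, (A1) and (A2) follow in the same way from \eqref{fastlimit} and Lemma \ref{lem:approx}. We fix $K$ so that the family is good. Note that $p,\sq,\Lambda$ do not depend on $\tau$.

\medskip
\emph{Step 5: the diffusion parameter $\tau$.} For bounded $\lambda$, the system \eqref{R} converges in operator norm as $\tau\to0$, so (A1) holds. In view of Lemma \ref{lem:char}, it remains to exclude eigenvalues $\lambda\in\HH$ with $|\lambda|\to\infty$ along a sequence $\tau\to0$.

Let $v$ be a corresponding eigenvector, $R=-\Lambda p\cdot v$ and $\mu=\tau\lambda\in\HH$. We have $v_i=v_3$ for $i\ge3$, and
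\[
(\mu-\Delta)v_1=(h'\mu-\Delta)v_2=(\lambda-\Delta)v_3=R,\qquad \av{v_1}=h'\av{v_2}.
\]
Since $\lambda,\mu\in\HH$, the three quantities $|\mu|\|v_1\|$, $h'|\mu|\|v_2\|$ and $|\lambda|\|v_3\|$ are at most $\|R\|$. For large $|\lambda|$ it follows that $\|R\|\le C(\|v_1\|+\|v_2\|)$. In particular $(v_1,v_2)\ne0$, and we normalise $\|v_1\|+\|v_2\|=1$. Then $v_3\to0$, $\mu$ is bounded, and $v_1,v_2$ are bounded in $H^2$. Along a subsequence we obtain $\mu\in\HH$ and $(v_1,v_2)\neq0$ with
\[
(\mu-\Delta)v_1=(h'\mu-\Delta)v_2=-\Lambda p_1v_1-\Lambda p_2v_2,\qquad \av{v_1}=h'\av{v_2}.
\]
The real and imaginary parts of $e^{\mu t}(v_1,-v_2)$ satisfy the assumptions of Lemma \ref{lem:contraction}, with $\sigma_1=1$ and $\sigma_2=h'$. One of them is non-zero at $t=0$. At a time $t>0$ with $t\operatorname{Im}\mu\in2\pi\mathbb Z$ its norm has not decreased, a contradiction. Any sufficiently small $\tau$ therefore gives the required family.
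\end{proof}

\subsection{Proof of Proposition \ref{pro:embed}}
Let $\mu_\nu,\kappa_\nu$ be the coefficients of $X$. Apply Lemmas \ref{lem:design} and \ref{lem:true} to $(\kappa_\nu)$, with a tolerance $\eta'$ to be fixed below. The eigenvalues $\lambda_\nu(\zeta)$ are simple, hence smooth in $\zeta$. By the first inequality in \eqref{good}, for small $\eps$ the map
\[
\zeta\mapsto\big(\ii\varpi_\nu+\eps\mu_\nu+\zeta_\nu-\lambda_\nu(\zeta)\big)_{\nu\in\N}
\]
sends $\mathcal Z$ into itself. Brouwer's theorem gives $\zeta^\eps\in\mathcal Z$ with
\[
\lambda_\nu(\zeta^\eps)=\ii\varpi_\nu+\eps\mu_\nu\qquad(\nu\in\N).
\]
By Dirichlet's approximation theorem we can choose a sequence $\eps\to0$ with $e^{\ii\varpi_j/\eps}\to1$ for all $j$. Along a subsequence $\zeta^\eps\to\zeta^0$, an interior point of $\mathcal Z$. At $\zeta^0$ the operator $\mathcal L$ has the simple eigenvalues $\pm\ii\varpi_\nu$, and the rest of its spectrum lies in a half plane $\{\Re\lambda\le-\alpha_0\}$ with $\alpha_0>0$.

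The nonlinearity of \eqref{veq} is a smooth map into $\mathcal X$, for $v$ near $0$ in $\mathcal X$ and $\zeta\in\mathcal Z$. We apply the centre manifold theorem with parameters \cite[Chapter 6]{Hen81}, \cite{VI92}. For $\zeta$ near $\zeta^0$ there is a locally invariant graph over the real span of the eigenvectors $V(\lambda_\nu)$, tangent to it at $0$, and of class $C^4$ jointly with $\zeta$. Near $0$ the linearised semiflow contracts the directions normal to this graph at a rate at least $\alpha_0/2$. Let $z_\nu V(\lambda_\nu)$ be the spectral projections of $v$; the functionals $z_\nu$ are continuous on $L^2$. By Lemma \ref{lem:char}, the equation on the graph is
\[
\dot z_\nu=\lambda_\nu z_\nu+\sum_{\nu',\nu''\in\pm\N}\frac{\Xi(\lambda_\nu,\lambda_{\nu'},\lambda_{\nu''})}{\chi'(\lambda_\nu)}\,z_{\nu'}z_{\nu''}+O(|z|^3).
\]
The entries of $\varpi$ are rationally independent, so at $\zeta^0$ we have $\lambda_{\nu'}+\lambda_{\nu''}=\lambda_\nu$ only if $\nu'+\nu''=\nu$. All other quadratic terms are removed by a near-identity quadratic change of variables, smooth in $\zeta$, which leaves the remaining quadratic terms unchanged. We then set $\zeta=\zeta^\eps$ and replace $z$ by $c\,\eps z$. The result is
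\begin{equation}\label{nf}
\dot z_\nu=\ii\varpi_\nu z_\nu+\eps X^\eps_\nu(z),\qquad X^\eps\to\tilde X\ \text{ in $C^1$ on bounded sets},
\end{equation}
where
\[
\tilde X_\nu(z)=\mu_\nu z_\nu+\sum_{\nu'+\nu''=\nu}\kappa_{\nu',\nu''}\,z_{\nu'}z_{\nu''},\qquad |\kappa_{\nu',\nu''}-\kappa_\nu|<\eta'
\]
by \eqref{good}. We fix $\eta'$ so small that $\tilde X$ is $\eta/2$-close to $X$ in $C^1$ near $\M_0$ and has, by (F1), a normally attracting manifold $\tilde\M$ which is $\eta/2$-close to $\M_0$.

The field $\tilde X$ commutes with the rotations $z_\nu\mapsto e^{\ii\varpi_\nu t}z_\nu$, and these are isometries. In the rotating frame and in the time $\eps t$, equation \eqref{nf} is thus $\tilde X$ plus a time dependent term which tends to zero in $C^1$, uniformly in time. By our choice of $\eps$, the rotation at time $1/\eps$ tends to the identity. Hence the time-$1/\eps$ map of \eqref{nf} converges in $C^1$ to the time-one map of $\tilde X$. By (F1) it has a normally attracting $C^2$ manifold $\M_\eps$, and $\M_\eps\to\tilde\M$ in $C^1$. The image of $\M_\eps$ under the flow of \eqref{nf} at a small time is again invariant under this map and lies in the neighbourhood given by (F1). So $\M_\eps$ is invariant under the flow, and it is normally attracting for the flow with rates $\alpha,\beta$ of order $\eps$.

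Let $\M$ be the corresponding subset of the centre manifold. The directions normal to the centre manifold contract at a rate at least $\alpha_0/2$, which is much larger than $\eps$. Therefore $\M$ is normally attracting in $\mathcal X$. On $\M$ we have $v=O(\eps)$ uniformly, so $u>0$. Together with \eqref{nf}, this proves the proposition. \hfill$\square$

\section{Universal dynamics - Proof of Theorem \ref{thm:main} and Corollary \ref{cor}}\label{sec:proof}

The following lemma passes from rates of type (a) to rates of type (b).

\begin{lemma}\label{lem:sets}
Let the system, $\M$ and $z$ be as in Proposition \ref{pro:embed}. There is a sequence of rates of type {\normalfont(b)} for which \eqref{Sys}, with the same $d_i$ and in the same class, has normally attracting manifolds $\M_l\to\M$ in $C^1$. Moreover $\dot z$, as a function on $\M_l$, converges in $C^1$ to $\dot z$ on $\M$.
\end{lemma}
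\begin{proof}
Fix $k>\max(k_++k_-)$ and take a grid of cubes of side $1/l$. In each cube $Q\subset\Omega$ choose two disjoint open boxes with volumes $k^{-1}\int_Qk_\pm$. Let $\omega^l_\pm$ be the unions of these boxes and $k^l_\pm=k\one_{\omega_\pm^l}$. Then $k^l_\pm\rightharpoonup k_\pm$ weakly-$*$ in $L^\infty(\Omega)$.

Fix $T>0$. Let $g$ range over a bounded family of functions $[0,T]\to C(\overline\Omega)$ whose values on $[s_0,T]$ lie in one compact set, for each $s_0>0$. The heat kernels for times in $[s_0,T]$ form a compact subset of $L^1(\Omega)$. Cutting off the ends of the time integral, we obtain
\[
\sup_{t\le T}\Big\|\int_0^te^{(t-s)d_i\Delta}\big((k^l_\pm-k_\pm)g(s)\big)\,ds\Big\|_{L^\infty}\longrightarrow0,\qquad\text{uniformly in }g.
\]
By parabolic smoothing this applies to the monomials $u^y,u^{y'}$ along the solutions of the unperturbed system starting near $\M$. It also applies to their derivatives with respect to the initial data in directions of norm one. Duhamel's formula and Gronwall's lemma then show that the perturbed semiflows converge in $C^1$ on a neighbourhood of $\M$, uniformly for $t\in[0,T]$.

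By the persistence theorem of Bates, Lu and Zeng \cite{BLZ98}, a compact normally hyperbolic $C^2$ invariant manifold of a semiflow in a Banach space persists under such perturbations as a $C^1$-close normally hyperbolic manifold, with nearly the same rates. Applied to each component of $\M$, this gives $\M_l$.

Finally, the time derivative of each spectral coordinate is a smooth function of $u$ plus a term of the form $\int_\Omega\psi\,((k_+^l-k_+)u^y-(k_-^l-k_-)u^{y'})\,dx$, with a fixed $\psi\in L^2(\Omega)$. Since $\M_l\to\M$ in $C^1$ and $\M$ is compact, this term tends to zero in $C^1(\M_l)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$, $\xi$ and $\varphi$ be given by Proposition \ref{pro:wave}(i), and apply Proposition \ref{pro:embed} to the manifold on which $X$ carries $F$. For small $\eta$, the map $(\xi,\varphi)\circ z$ is a diffeomorphism from $\M$ onto $M\times\TT^N$. The function $\xi$ depends only on the moduli $|z_j|$, so it does not see the rotation in \eqref{embedded}. Therefore
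\[
\dot\xi=\eps\,D\xi\,X^\eps=\eps\big(F(\xi)+E(\xi,\varphi)\big),\qquad \dot\varphi_j=\varpi_j+O(\eps),
\]
and $\|E\|_{C^1}<\delta$ if $\eta$ is small enough. We choose $\eps$ small and divide all $d_i$ and $k_\pm$ by $\eps$, which only rescales time. This gives \eqref{reduced} with rates of type (a). The inequalities in \eqref{reduced} are strict, so Lemma \ref{lem:sets} gives the same conclusion with rates of type (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Apply Proposition \ref{pro:embed}, and Lemma \ref{lem:sets} for type (b), to the $N$ circles of Proposition \ref{pro:wave}(ii). We obtain $N$ normally attracting circles in one class. On the $j$-th circle, $\arg z_j$ increases at the speed $\varpi_j+O(\eps)>0$. So each circle is an exponentially orbitally stable periodic orbit.

(ii) Let $M$ be the mapping torus of a hyperbolic automorphism $A$ of $\TT^2$, and let $F$ be the suspension field. For small $\delta$, the flow \eqref{reduced} is transverse to the fibres of the projection of $M\times\TT^N$ onto the base circle. Its first return map to a fibre $\TT^2\times\TT^N$ is homotopic to $A\times\mathrm{id}$. By Manning's theorem \cite{Man75}, the topological entropy of a continuous map of a compact manifold is at least the logarithm of its spectral radius on the first homology group. So the return map has positive entropy. The return times are bounded, and hence the flow has positive entropy as well.
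\end{proof}

\end{document}
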